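\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{An exact inequality for the Gibbs paradox with interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two colored particles released from the two halves of an infinite well gain the same entropy whether they are bosons, fermions or distinguishable. We find an inequality that replaces this equality for any number of interacting particles. The interaction is a contact term of either sign plus any pair potential whose second derivative is nonnegative and nonincreasing. We prove that spinless fermions then exert the largest pressure among all permutation symmetries, at every temperature and every width of the well. When each color interacts only with itself, Fermi gases therefore deliver the most work in reversible mixing and produce the most entropy in irreversible mixing. For analytic potentials the inequality is strict once there are two particles of each color. When all particles interact alike, the extra work that a color-blind observer obtains from unlike rather than like Fermi gases decreases monotonically with the volume. A repulsive potential outside the stated class can reverse the order of bosons and fermions.
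\end{abstract}

\maketitle

\textit{Introduction}-- In classical thermodynamics, the entropy gained by mixing two different ideal gases does not depend on how different they are, yet it vanishes when they are the same \cite{Gibbs}. This is the Gibbs paradox (GP). Jaynes related the jump to the operations that an experimenter can perform \cite{Jaynes}. In quantum theory the jump can be smoothed by giving the gases internal states with a variable overlap \cite{AN}.

Quantum theory also raises the question of how mixing depends on exchange statistics. Dong, Cai and Sun \cite{DCS} studied free particles of two colors in an infinite well. With one particle of each color, they found the same entropy change and work for bosons, fermions and distinguishable particles. With two of each color, they found that bosons and fermions differ. Yadin, Morris and Adesso \cite{YMA} treated arbitrary particle numbers for noninteracting particles on degenerate levels, and showed that even a color-blind observer can extract work. Other studies concern photon gases \cite{HMA} and the observational entropy of isolated lattice systems \cite{BRS}; see \cite{review} for a review. To our knowledge, no general comparison between statistics has been proved for the mixing of interacting gases.

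The known comparison theorems do not supply one. The textbook ordering of the Bose, Boltzmann and Fermi pressures concerns ideal gases \cite{Huang}. The theorem of Lieb and Mattis \cite{LM}, and its extension to positive temperature by Aizenman and Lieb \cite{AL}, allow general interactions in one dimension, but they compare symmetry classes in \emph{one} container. The mixing work is a difference of free energies between \emph{two} containers. We will see that its ordering can fail even for a purely repulsive force.

In this letter, we prove that Fermi statistics maximizes the mixing work for a class of interactions that includes contact forces and the Coulomb repulsion in a waveguide. The result holds for every particle number, temperature and well width, and against every other permutation symmetry. The equality of Ref.~\cite{DCS} is its one-particle case. We then apply it to the color-blind observer of Ref.~\cite{YMA}, now with interactions and at finite temperature. Complete proofs are in the Supplementary Material (SM).

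\textit{Interacting particles in an infinite well}-- We set $\hbar$, $k_B$ and the mass equal to one, and write $\beta=1/T$. The Hamiltonian of $N$ particles between hard walls at $0$ and $l$ is
\begin{equation}
H_l=\sum_i\frac{p_i^2}{2}+\sum_{i<j}\left[v(|x_i-x_j|)+c\,\delta(x_i-x_j)\right].
\label{H}
\end{equation}
Here $c$ is any real number, and $v\in C^2[0,\infty)$ satisfies
\begin{equation}
v''\geq0,\qquad v''\ \text{is nonincreasing}.
\label{cond}
\end{equation}
No smallness is assumed. The case $v=0$ gives the Lieb--Liniger and Gaudin--Yang gases \cite{LL}. Other examples are $e^{-r/a}$ and $(r+a)^{-s}$ with $a,s>0$, a linear potential of either sign, and a harmonic attraction. So is the Coulomb repulsion averaged over a Gaussian transverse mode, $v(r)\propto\int_0^\infty e^{-kr-a^2k^2}dk$. All these potentials are real analytic on $[0,\infty)$, and they may be added with positive coefficients.

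\textit{Quantum description}-- The permutation symmetry of a spatial wavefunction is labeled by a Young diagram $\lambda$ with $N$ boxes. Let $\chi_\lambda$ and $d_\lambda$ be the character and dimension of the corresponding representation of $S_N$, and let $U_\sigma$ permute the coordinates. The partition function of this sector, with each multiplet counted once, is
\begin{equation}
Z_\lambda(l)=\frac1{N!}\sum_{\sigma\in S_N}\chi_\lambda(\sigma)\,\mathrm{Tr}\left(U_\sigma e^{-\beta H_l}\right).
\label{Zlambda}
\end{equation}
Spinless bosons ($B$) correspond to a single row and spinless fermions ($F$) to a single column. By a \emph{statistics} $X$ we mean a nonzero combination
\begin{equation}
Z_X(l)=\sum_\lambda m_\lambda Z_\lambda(l),\qquad m_\lambda\geq0,
\end{equation}
with $m_\lambda$ independent of $l$. Distinguishable particles ($D$) have $m_\lambda=d_\lambda$. Paraparticles are also of this form, as are bosons and fermions with a spin that does not enter $H_l$. The Leinaas--Myrheim statistics \cite{LeM} amounts to $B$ with a suitable $c$. Note that $Z_F$ does not depend on $c$.

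\textbf{Theorem.} \emph{Let $v$ satisfy (\ref{cond}). For all $N$, $\beta>0$, $c\in\mathbb R$ and $X$,}
\begin{equation}
\frac{Z_X(l')}{Z_X(l)}\leq\frac{Z_F(l')}{Z_F(l)}\qquad(0<l<l').
\label{main}
\end{equation}
\emph{The inequality is strict if $v$ is real analytic on $[0,\infty)$ and $m_\lambda>0$ for some $\lambda\neq F$.}

In terms of the pressure $P_X=T\partial_l\ln Z_X$, Eq.~(\ref{main}) says that $P_X\leq P_F$. Letting $T\to0$ shows that the difference $E_F(l)-E_\lambda(l)$ of ground state energies is nonincreasing in $l$. The Lieb--Mattis theorem gives the sign of this difference, and Eq.~(\ref{main}) adds that compression cannot reduce it.

The proof has three steps. First, each $Z_\lambda$ is written as a path integral whose statistical weight is nonnegative and depends only on how the world lines cross. This combines the path switching of Karlin and McGregor \cite{KM} with a positivity argument of Greene \cite{Greene}. For spin-$\frac12$ fermions, a positive representation was given in Ref.~\cite{AL}.

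Second, we show that widening the well stochastically enlarges all gaps between fermionic world lines at once. This extends to interacting thermal loops a property found by Efron for log-concave random variables \cite{Efron} and by Aggarwal and Huang for free nonintersecting Brownian bridges \cite{AH}.

Third, relative to the fermionic weight, the weight of \emph{every} crossing pattern is a nonincreasing function of the gaps. Hence $Z_X/Z_F$ cannot grow with $l$.

\textit{Mixing entropy and work of $2N$ particle systems}-- Following Ref.~\cite{DCS}, we confine $N$ blue particles to the left half of the well and $N$ red particles to the right half, and then give each color access to the whole well. In this section, particles of one color interact through Eq.~(\ref{H}), while different colors do not interact. The partition function changes from $Z_X(l/2)^2$ to $Z_X(l)^2$. Define
\begin{equation}
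\Sigma_X=\Delta S_X-\beta\Delta E_X=2\ln\frac{Z_X(l)}{Z_X(l/2)},
\end{equation}
where $\Delta S_X$ and $\Delta E_X$ are the changes in the entropy and energy of the gas. If the walls move slowly, the extracted work is $W_X=T\Sigma_X$. If they are removed suddenly, no work is done, and $\Sigma_X$ is the total entropy produced in the gas and the bath.

For $N=1$ there is only one Young diagram, so all statistics agree, as found in Ref.~\cite{DCS}. For every $N$, the theorem gives
\begin{equation}
\Sigma_X\leq\Sigma_F,\qquad W_X\leq W_F.
\label{mix}
\end{equation}
For $N\geq2$ and analytic $v$, both inequalities are strict for bosons, for distinguishable particles and for every $\lambda\neq F$. The agreement of the works thus survives at no temperature and no finite coupling. The bound is sharp, since $\Sigma_X\to\Sigma_F$ as $c\to+\infty$ (SM~I).

The bath must be included in the entropy balance, because $\Delta S_X$ alone has no fixed ordering. Already for the ideal gas with $N\geq2$, one has $\Delta S_F<\Delta S_B$ at low temperature and $\Delta S_F>\Delta S_B$ at high temperature. In contrast, $\Sigma_B<\Sigma_D<\Sigma_F$ holds at all temperatures for that gas (SM~V).

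Some condition on the force is also needed. The potential $v(r)=(1-r)^3$ is repulsive and has decreasing $v''$, but $v''<0$ for $r>1$. For $N=3$ and $l=2$, it gives $\Sigma_B>\Sigma_F$ at low temperature and large mass (SM~V). In this example the expansion brings two particles into contact, which penalizes the fermions.

\textit{Mixing work of nearly identical gases}-- The GP proper concerns gases that become identical, so we now let \emph{all} particles interact through Eq.~(\ref{H}), whatever their color. The left cell holds $n\geq1$ particles in the internal state $|b\rangle$, and the right cell holds $m\geq1$ particles of the same species in the state $|r\rangle$. Put $N=n+m$ and $q=|\langle b|r\rangle|^2$. The initial spatial state is thermal, and its partition function $Z_U$ does not depend on $q$.

A color-blind observer conserves the total pseudospin $N/2-j$ \cite{YMA}. Let $p_j(q)$ be its distribution in the state $|b\rangle^{\otimes n}|r\rangle^{\otimes m}$. The spatial symmetry is $\lambda_j=(N-j,j)$ for bosons and the transposed diagram for fermions. Both have dimension $d_j=\binom Nj-\binom N{j-1}$. The maximal mean work is (SM~IV)
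\begin{equation}
W(q)=T\sum_jp_j(q)\ln\left[Z_{\lambda_j}(l)/Z_U\right].
\label{blind}
\end{equation}
The paradox concerns the excess over identical gases,
\begin{equation}
G(q,l)=\beta\left[W(q)-W(1)\right]=\sum_jp_j(q)\ln\frac{Z_{\lambda_j}(l)}{Z_{\lambda_0}(l)},
\label{G}
\end{equation}
which tends continuously to zero as $q\to1$. For fermions $\lambda_0=F$, so the theorem applies to each term. With $G_0(q)=\sum_jp_j(q)\ln d_j$, we obtain for $l<l'$
\begin{equation}
G_B(q,l)\leq G_0(q)\leq G_F(q,l')\leq G_F(q,l).
\label{chain}
\end{equation}
The first two inequalities are one-container bounds of the Aizenman--Lieb type. The last follows from the theorem, and is strict for analytic $v$ and $q<1$. If $v$ is bounded and $c\geq0$, both $G_B$ and $G_F$ tend to $G_0$ as $l\to\infty$.

For orthogonal colors, $G_0$ is the low-density value of Ref.~\cite{YMA}. That value, derived without interactions and on degenerate levels, is therefore an upper bound for interacting bosons and a lower bound for interacting fermions. For fermions the excess grows monotonically under compression. In other words, two unlike Fermi gases never exert a larger mean pressure after mixing than two like ones.

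\textit{Summary}-- Under condition (\ref{cond}), spinless fermions have the largest pressure of all permutation symmetries in a one-dimensional well, for any particle number and temperature. This extends the two-particle equality of quantum Gibbs mixing to the sharp inequality (\ref{mix}), and it fixes the direction of the volume dependence of the work that separates unlike from like Fermi gases. We have not proved that bosons give the \emph{least} work in the presence of interactions when $N\geq3$. Nor have we proved Eq.~(\ref{mix}) when the two colors interact with each other. Both questions remain open.

\begin{thebibliography}{99}
\bibitem{Gibbs} J. W. Gibbs, Trans. Conn. Acad. Arts Sci. \textbf{3}, 108 (1876).
\bibitem{Jaynes} E. T. Jaynes, in \textit{Maximum Entropy and Bayesian Methods} (Kluwer, Dordrecht, 1992), p.~1.
\bibitem{AN} A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E \textbf{73}, 066119 (2006).
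\bibitem{DCS} H. Dong, C. Y. Cai, and C. P. Sun, arXiv:1201.3395.
\bibitem{YMA} B. Yadin, B. Morris, and G. Adesso, Nat. Commun. \textbf{12}, 1471 (2021).
\bibitem{HMA} Z. Holmes, F. Mintert, and J. Anders, New J. Phys. \textbf{22}, 113015 (2020).
\bibitem{BRS} B. Bhattacharjee, R. K. Ray, and D. \v{S}afr\'anek, arXiv:2507.05054.
\bibitem{review} M. Piccolini \textit{et al.}, arXiv:2610.40852.
\bibitem{Huang} K. Huang, \textit{Statistical Mechanics}, 2nd ed. (Wiley, New York, 1987).
\bibitem{LM} E. H. Lieb and D. Mattis, Phys. Rev. \textbf{125}, 164 (1962).
\bibitem{AL} M. Aizenman and E. H. Lieb, Phys. Rev. Lett. \textbf{65}, 1470 (1990).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963); M. Gaudin, Phys. Lett. A \textbf{24}, 55 (1967); C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{LeM} J. M. Leinaas and J. Myrheim, Nuovo Cimento B \textbf{37}, 1 (1977).
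\bibitem{KM} S. Karlin and J. McGregor, Pacific J. Math. \textbf{9}, 1141 (1959).
\bibitem{Greene} C. Greene, Linear Algebra Appl. \textbf{171}, 65 (1992).
\bibitem{Efron} B. Efron, Ann. Math. Stat. \textbf{36}, 272 (1965).
\bibitem{AH} A. Aggarwal and J. Huang, arXiv:2308.11908, Proposition 5.1.
\bibitem{RY} D. Revuz and M. Yor, \textit{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999).
\bibitem{Holley} R. Holley, Commun. Math. Phys. \textbf{36}, 227 (1974); D. Bakry and D. Michel, S\'eminaire de Probabilit\'es \textbf{26}, 170 (1992).
\bibitem{Khas} R. Khasminskii, \textit{Stochastic Stability of Differential Equations}, 2nd ed. (Springer, Berlin, 2012), Chaps.~3 and 4.
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chaps.~VII and IX.
\end{thebibliography}

\newpage
\begin{widetext}

\part*{Supplementary Material}

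Sections I--III prove the theorem, Sec.~IV treats the color-blind observer, and Sec.~V gives the examples. We assume $N\geq2$ and write $V(x)=\sum_{i<j}v(|x_i-x_j|)$.

\bigskip
\noindent\textbf{\large I. Path representation}
\medskip

(i) \textit{Paths and their crossing history}

Let $C=\{x\in\mathbb R^N:x_1<\dots<x_N\}$ and $C_l=C\cap(0,l)^N$. Permutations act by $(\sigma x)_i=x_{\sigma^{-1}(i)}$, and $s_k$ is the transposition of $k$ and $k+1$. Let $\mathcal W_{x,y}$ be the Brownian bridge measure on paths $\gamma:[0,\beta]\to\mathbb R^N$ from $x$ to $y$, with total mass equal to the free heat kernel $\mathsf p_\beta(x,y)$. Set
\begin{equation}
\mu=\sum_{\sigma\in S_N}\int_Cdx\,\mathcal W_{x,\sigma x},\qquad
w_l(\gamma)=\mathbf 1\!\left[\gamma\subset(0,l)^N\right]e^{-\int_0^\beta V(\gamma(\tau))d\tau}.
\end{equation}
When the coordinates of $\gamma(\tau)$ are distinct, define their ordering $\rho(\tau)\in S_N$ by $\gamma(\tau)\in\rho(\tau)C$. Let $\Lambda=\sum_{i<j}\int_0^\beta\delta(\gamma_i-\gamma_j)d\tau$ be the total collision local time. Since $\chi_\lambda$ is a class function, the $N!$ orderings of the starting point contribute equally to Eq.~(\ref{Zlambda}). The Feynman--Kac formula therefore gives
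\begin{equation}
Z_\lambda(l)=\int\chi_\lambda(\rho(\beta))\,e^{-c\Lambda}w_l\,d\mu.
\label{FK}
\end{equation}
The integral converges absolutely, because $\int e^{-c\Lambda}w_l\,d\mu=Z_B(l)<\infty$.

For fixed $x$ and $\tau<\beta$, the restriction of $\sum_\sigma\mathcal W_{x,\sigma x}$ to the time interval $[0,\tau]$ has density
\begin{equation}
\sum_\sigma\mathsf p_{\beta-\tau}(\gamma(\tau),\sigma x)
\label{density}
\end{equation}
with respect to Wiener measure started at $x$. For almost every $x$, the endpoint also lies off the collision planes and the walls. The following standard properties of Brownian motion \cite{RY} thus hold for $\mu$-almost every path.

(a) Two different pairs never collide at the same time, since a planar Brownian motion does not hit a given point. In particular there are no triple collisions.

(b) The function $\gamma_i-\gamma_j$ takes both signs in every neighborhood of each of its zeros. Likewise, a path that touches a wall crosses it.

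(c) The local time of $\gamma_i-\gamma_j$ at zero is a measurable function of its zero set, by L\'evy's formula counting long excursions. It is positive if that set is nonempty.

Define the \emph{history} of a path as the family of orderings $\rho(\tau)$ at all dyadic multiples $\tau$ of $\beta$. By (b), the collision times of a pair are exactly the times that are limits of dyadic times of both signs. The history thus determines the collision times and the ranks of the colliding particles. By (c), it also determines $\Lambda$.

\medskip
(ii) \textit{Positivity in every sector}

\textbf{Lemma 1.} \emph{There is a function $R_\lambda$ of the history, independent of $l$, such that}
\begin{equation}
Z_\lambda(l)=\int R_\lambda\,e^{-c\Lambda}w_l\,d\mu,\qquad
d_\lambda\mathbf 1[\text{no collision}]\leq R_\lambda\leq d_\lambda.
\label{positive}
\end{equation}
\emph{Moreover $R_B=1$ and $R_F=\mathbf 1[\text{no collision}]$.}

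\textit{Proof.} Let $K$ be a power of two and $\tau_a=a\beta/K$. Put $\sigma_a=\rho(\tau_{a-1})^{-1}\rho(\tau_a)$, so that $\rho(\beta)=\sigma_1\cdots\sigma_K$. Let $J_a$ be the set of $k$ for which the particles of ranks $k$ and $k+1$ collide during $[\tau_{a-1},\tau_a]$. By (a), the collision times for different $k$ form disjoint compact sets. Hence the events $\mathcal E_K=\{|J_a|\leq1\text{ for all }a\}$ increase to a set of full measure. On $\mathcal E_K$ we have $\sigma_a=1$ if $J_a=\emptyset$, and $\sigma_a\in\{1,s_k\}$ if $J_a=\{k\}$.

Fix $a$. At the first collision in $[\tau_{a-1},\tau_a]$, if there is one, exchange the futures of the two colliding particles. By the strong Markov property, this involution preserves Wiener measure. It also preserves $\mu$, because (\ref{density}) is a symmetric function of $\gamma(\tau)$. It leaves the unlabeled positions unchanged, and with them $w_l$, $\Lambda$ and all the sets $J_b$. On $\mathcal E_K$ with $J_a=\{k\}$, it replaces $\sigma_a$ by $s_k\sigma_a$ and fixes every other $\sigma_b$.

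Averaging over these involutions for $a=1,\dots,K$, we may replace $\chi_\lambda(\sigma_1\cdots\sigma_K)$ on $\mathcal E_K$ by
\begin{equation}
R_\lambda=\chi_\lambda(\Pi_1\cdots\Pi_K),\qquad
\Pi_a=\begin{cases}1,&J_a=\emptyset,\\ (1+s_k)/2,&J_a=\{k\}.\end{cases}
\end{equation}
This is a function of the history. Since $\Pi_a^2=\Pi_a$, its value on $\mathcal E_K$ does not change when the grid is refined. Dominated convergence in Eq.~(\ref{FK}) gives the identity in (\ref{positive}).

For the sign we argue as in Ref.~\cite{Greene}. In Young's orthogonal basis, each $s_k$ is a direct sum of blocks $(\pm1)$ and
\[
\begin{pmatrix}1/r&\sqrt{1-r^{-2}}\\ \sqrt{1-r^{-2}}&-1/r\end{pmatrix},\qquad|r|\geq2.
\]
Every $\Pi_a$ thus has nonnegative entries in this one basis, so $R_\lambda\geq0$. The $\Pi_a$ are orthogonal projections, so $R_\lambda\leq d_\lambda$, with equality if there is no collision. Finally, $(1+s_k)/2$ equals $1$ in the trivial representation and $0$ in the sign representation. \hfill$\square$

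Since $\Lambda=0$ on paths without collisions, Lemma 1 gives
\begin{equation}
d_\lambda Z_F(l)\leq Z_\lambda(l)\leq d_\lambda Z_B(l).
\label{sandwich}
\end{equation}
By (c) and dominated convergence, it also gives $Z_\lambda\to d_\lambda Z_F$ as $c\to+\infty$. Hence $\Sigma_X\to\Sigma_F$ in that limit.

\bigskip
\noindent\textbf{\large II. Monotonicity of the gaps}
\medskip

Fix $K\geq4$ and $\epsilon=\beta/K$. A discrete loop consists of points $x^a\in C_l$, with $a$ taken modulo $K$. Let $\nu_l$ be the probability measure on $C_l^K$ with density proportional to $e^{-\mathcal A}$, where
\begin{equation}
\mathcal A(x)=\sum_{a=1}^K\left[\frac{|x^a-x^{a-1}|^2}{2\epsilon}+\epsilon V(x^a)\right].
\end{equation}
With $x_0^a=0$ and $x_{N+1}^a=l$, the gaps are $g_k^a=x_{k+1}^a-x_k^a$ for $0\leq k\leq N$. They include the two distances to the walls.

\textbf{Lemma 2.} \emph{Let $v$ satisfy (\ref{cond}). If $\Phi$ is a bounded continuous function of the gaps that is nonincreasing in each of them, then $\int\Phi\,d\nu_{l'}\leq\int\Phi\,d\nu_l$ for $l<l'$.}

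We couple two dynamics that preserve the order of the gaps, in the manner of Ref.~\cite{Holley}.

\medskip
(i) \textit{An auxiliary diffusion}

For $\eta>0$, let $\mathcal A_\eta=\mathcal A+\eta\sum_{a,k}1/g_k^a$. On $C_l^K$ consider
\begin{equation}
dx=-\nabla\mathcal A_\eta(x)\,ds+\sqrt2\,d\mathsf B_s,
\label{Langevin}
\end{equation}
where $\mathsf B$ is a standard Brownian motion in $\mathbb R^{NK}$. With $\varphi(g)=\eta/g^2$, the added term exerts the force $\varphi(g_{i-1}^a)-\varphi(g_i^a)$ on $x_i^a$.

This process never reaches the boundary. To see this, let $g_*$ be the smallest gap. The slice $a$ that contains it also contains a gap of size at least $l/(N+1)$. Summing the forces on the particles between these two gaps shows that $|\nabla\mathcal A_\eta|\geq c_1g_*^{-2}-c_2$ with $c_1>0$. Here we used that $\mathcal A$ is $C^2$ on the closure of $C_l^K$. Also $\nabla^2\mathcal A_\eta\leq c_3g_*^{-3}$. The generator applied to $\mathcal A_\eta$, namely $\nabla^2\mathcal A_\eta-|\nabla\mathcal A_\eta|^2$, is therefore bounded above. Since $\mathcal A_\eta$ diverges at the boundary, the Lyapunov criterion \cite{Khas} excludes exit in finite time.

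Equation (\ref{Langevin}) is thus a nonexplosive elliptic diffusion on a connected domain, with invariant probability $\nu_{l,\eta}\propto e^{-\mathcal A_\eta}dx$. Its law converges to $\nu_{l,\eta}$ from every starting point \cite{Khas}.

\medskip
(ii) \textit{The drift of the gaps}

Write $\mathcal Dg_k^a=(g_k^{a+1}+g_k^{a-1}-2g_k^a)/\epsilon$, and suppress the index $a$. Subtracting the forces on neighboring particles gives the drift $u_k$ of $g_k$. For $1\leq k\leq N-1$,
\begin{equation}
u_k=\mathcal Dg_k+2\varphi(g_k)-\varphi(g_{k-1})-\varphi(g_{k+1})-2\epsilon v'(g_k)
+\epsilon\sum_{j\neq k,k+1}\left[v'(r_{kj})-v'(r_{kj}+g_k)\right].
\label{drift}
\end{equation}
Here $j$ runs over particles, $r_{kj}=x_k-x_j$ for $j<k$, and $r_{kj}=x_j-x_{k+1}$ for $j>k+1$. Each $r_{kj}$ is a sum of gaps other than $g_k$. At the walls,
\begin{align}
u_0&=\mathcal Dg_0+\varphi(g_0)-\varphi(g_1)+\epsilon\sum_{j=2}^Nv'(g_1+\dots+g_{j-1}),\label{drift0}\\
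u_N&=\mathcal Dg_N+\varphi(g_N)-\varphi(g_{N-1})+\epsilon\sum_{j=1}^{N-1}v'(g_j+\dots+g_{N-1}).\label{driftN}
\end{align}
These formulas do not contain $l$. They define a $C^1$ vector field $u$ on the whole orthant $(0,\infty)^{(N+1)K}$.

All off-diagonal entries of its Jacobian $\partial u$ are nonnegative. Indeed, $\mathcal D$ couples different slices with positive coefficients, and $-\varphi$ is increasing. The bracket in Eq.~(\ref{drift}) has derivative $v''(r_{kj})-v''(r_{kj}+g_k)\geq0$ with respect to $r_{kj}$, because $v''$ is nonincreasing. The sums in Eqs.~(\ref{drift0}) and (\ref{driftN}) are nondecreasing in every gap, because $v''\geq0$. This is the only use of condition (\ref{cond}).

\medskip
(iii) \textit{Proof of Lemma 2}

Run Eq.~(\ref{Langevin}) in the wells of widths $l$ and $l'$, from the same positions in $C_l^K$ and with the same noise. Call the gaps $g(s)$ and $g'(s)$, and set $h=g'-g$. Initially $h_N^a=l'-l$ and all other components vanish. The noise cancels in $h$, so
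\begin{equation}
\frac{dh}{ds}=\Gamma(s)h,\qquad\Gamma(s)=\int_0^1\partial u\big(g(s)+\theta h(s)\big)\,d\theta.
\end{equation}
The matrix $\Gamma(s)$ is continuous in $s$ and has nonnegative off-diagonal entries. On any bounded time interval, $\Gamma(s)+\alpha I$ is entrywise nonnegative for large $\alpha$. The Dyson series for $e^{\alpha s}h(s)$ then shows that $h(s)\geq0$. Hence $\Phi(g'(s))\leq\Phi(g(s))$ for all $s$. Taking expectations and letting $s\to\infty$ gives $\int\Phi\,d\nu_{l',\eta}\leq\int\Phi\,d\nu_{l,\eta}$. Dominated convergence as $\eta\to0$ completes the proof. \hfill$\square$

\bigskip
\noindent\textbf{\large III. Comparison with fermions}
\medskip

(i) \textit{The cost of a crossing}

Let $\omega_k$ be the indicator vector of $\{k+1,\dots,N\}$, and let $\mathbf e=(1,\dots,1)$. Every $x\in C$ equals $x_1\mathbf e+\sum_{k=1}^{N-1}g_k(x)\omega_k$. The map $1-\sigma$ annihilates $\mathbf e$, and its range is orthogonal to $\mathbf e$. Thus, for $x,y\in C$,
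\begin{equation}
Q_\sigma(x,y):=\frac{|\sigma y-x|^2-|y-x|^2}{2}=x\cdot(1-\sigma)y
=\sum_{j,k=1}^{N-1}\left(\omega_j\cdot\omega_k-\omega_j\cdot\sigma\omega_k\right)g_j(x)g_k(y).
\label{Q}
\end{equation}
Now $\omega_j\cdot\omega_k=\min(N-j,N-k)$, while $\omega_j\cdot\sigma\omega_k$ is the size of the intersection of two sets with $N-j$ and $N-k$ elements. Every coefficient in Eq.~(\ref{Q}) is therefore nonnegative. So $Q_\sigma$ is nonnegative and nondecreasing in all gaps.

\medskip
(ii) \textit{Proof of Eq.~(\ref{main})}

\textbf{Lemma 3.} \emph{Let $v$ satisfy (\ref{cond}). For every nonnegative measurable function $R$ of the history and all $l<l'$,}
\begin{equation}
\frac{\int R\,w_{l'}\,d\mu}{Z_F(l')}\leq\frac{\int R\,w_l\,d\mu}{Z_F(l)}.
\label{history}
\end{equation}

\textit{Proof.} Suppose first that $R$ depends on finitely many orderings. For every large power of two $K$, it is then a function $R(\sigma_1,\dots,\sigma_K)$. Let
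\[
w_l^K=\prod_{a=1}^K\mathbf 1\!\left[\gamma(\tau_a)\in(0,l)^N\right]e^{-\epsilon V(\gamma(\tau_a))},\qquad
Z_F^K(l)=\int\mathbf 1[\sigma_1=\dots=\sigma_K=1]\,w_l^K\,d\mu.
\]
Write $\gamma(\tau_a)=\sigma_1\cdots\sigma_ax^a$ with $x^a\in C$. Then $x^K=x^0$ and $|\gamma(\tau_a)-\gamma(\tau_{a-1})|=|\sigma_ax^a-x^{a-1}|$. Inserting the Gaussian kernels gives $Z_F^K(l)=(2\pi\epsilon)^{-NK/2}\int_{C_l^K}e^{-\mathcal A}dx$ and
\begin{equation}
\frac{\int R\,w_l^K\,d\mu}{Z_F^K(l)}=\int\Phi\,d\nu_l,\qquad
\Phi=\sum_{\sigma_1,\dots,\sigma_K}R(\sigma_1,\dots,\sigma_K)\exp\left[-\frac1\epsilon\sum_{a=1}^KQ_{\sigma_a}(x^{a-1},x^a)\right].
\label{ratio}
\end{equation}
By Eq.~(\ref{Q}), $\Phi$ is a bounded, continuous, nonincreasing function of the gaps that does not involve $l$. Lemma 2 shows that (\ref{ratio}) is nonincreasing in $l$.

Let $K\to\infty$. By continuity of the paths and property (b), almost everywhere $w_l^K\to w_l$ and $\mathbf 1[\sigma_1=\dots=\sigma_K=1]\to\mathbf 1[\text{no collision}]$. The integrands are uniformly bounded and supported on $\{\gamma(0)\in C_l\}$, which has finite $\mu$-measure. Hence $Z_F^K\to Z_F$, and Eq.~(\ref{history}) follows by dominated convergence.

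For a general bounded $R$, restrict $\mu$ to $\{\gamma(0)\in C_{l'}\}$ and normalize it. The conditional expectations of $R$ given $\sigma_1,\dots,\sigma_K$ are nonnegative functions of the kind just treated. They converge to $R$ in $L^1$ by martingale convergence. Both $w_l$ and $w_{l'}$ are bounded and supported on this set, so Eq.~(\ref{history}) passes to the limit. For unbounded $R$, use truncation and monotone convergence. \hfill$\square$

By Lemma 1, the choice $R=e^{-c\Lambda}\sum_\lambda m_\lambda R_\lambda$ gives Eq.~(\ref{main}).

\medskip
(iii) \textit{Strictness}

Let $v$ be real analytic on $[0,\infty)$, and let $\lambda\neq F$. A nonincreasing analytic function that is not constant is strictly decreasing. It therefore suffices to show that $Z_\lambda/Z_F$ is analytic in $l>0$ and diverges as $l\to0$.

After the rescaling $x=ly$, the Hamiltonian acts on $L^2((0,1)^N)$ as
\begin{equation}
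H_l=l^{-2}\Big[H_0+cl\sum_{i<j}\delta(y_i-y_j)+l^2V(ly)\Big],
\label{scaled}
\end{equation}
where $H_0=-\nabla^2/2$ with Dirichlet conditions. The contact term is form bounded by $H_0$ with relative bound zero. The term $V(ly)$ is bounded and holomorphic for complex $l$ near any positive value. Thus $H_l$ is a holomorphic family of sectorial forms, and $e^{-sH_l}$ is holomorphic in $l$ for $s>0$ \cite{Kato}.

Sectoriality bounds $H_le^{-sH_l}$, and hence $(H_0+1)^{1/2}e^{-sH_l}$, locally uniformly in $l$. The operator $(H_0+1)^{-1/2}$ lies in the Schatten class of order $N+1$. By H\"older's inequality, $e^{-\beta H_l}=(e^{-\beta H_l/(N+1)})^{N+1}$ is locally bounded in trace norm. Vitali's theorem, applied to the partial sums of the traces in Eq.~(\ref{Zlambda}), shows that each $Z_\lambda$ is analytic.

In the sector $\lambda$, the operator $H_0$ has the eigenvalue $e_\lambda=(\pi^2/2)\sum_i\lambda_ii^2$, obtained by filling row $i$ with the level $i$. For $\lambda\neq F$, this lies strictly below the fermionic ground state energy $e_F=(\pi^2/2)\sum_{i=1}^Ni^2$. By Eq.~(\ref{scaled}), $(1-\zeta)H_0-\zeta\leq l^2H_l\leq(1+\zeta)H_0+\zeta$, where $\zeta\to0$ as $l\to0$. The min-max principle gives
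\[
\ln(Z_\lambda/Z_F)\geq\beta l^{-2}\left[e_F-e_\lambda-o(1)\right]\longrightarrow\infty.
\]
Hence $Z_\lambda/Z_F$ is strictly decreasing, and so is $Z_X/Z_F$ when $m_\lambda>0$. This completes the proof of the theorem. \hfill$\square$

\bigskip
\noindent\textbf{\large IV. Mixing process of nearly identical gases}
\medskip

(i) \textit{The work}

We use the framework of Ref.~\cite{YMA}. By Schur--Weyl duality, the Hilbert space is $\bigoplus_j\mathcal H_{\lambda_j}\otimes\mathbb C^{N-2j+1}$, where $\mathcal H_\lambda$ has partition function $Z_\lambda$. Color-blind operations act separately on each $\mathcal H_{\lambda_j}$. The maximal mean work is the average over $j$ of the drop in free energy to the thermal state of that sector.

The initial state is supported on $\mathcal K\otimes\mathrm{Sym}^n\mathbb C^2\otimes\mathrm{Sym}^m\mathbb C^2$, where $\mathcal K$ is the spatial Hilbert space of the two separated gases. It is the product of the thermal state on $\mathcal K$ and a pure color state. Each pseudospin $N/2-j$ with $0\leq j\leq\min(n,m)$ occurs exactly once in the color factor. By Schur's lemma, the spatial state in sector $j$ is therefore an isometric image of the thermal state on $\mathcal K$. It has the same energy, because $H_l$ ignores color. Its free energy is thus $-T\ln Z_U$, while the final free energy is $-T\ln Z_{\lambda_j}$. This gives Eq.~(\ref{blind}). Since $p_0(1)=1$, Eq.~(\ref{G}) follows.

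\medskip
(ii) \textit{The bounds}

The first two inequalities in Eq.~(\ref{chain}) follow term by term from Eq.~(\ref{sandwich}), and the last from the theorem. For $q<1$ the color state is not fully symmetric, so $p_j(q)>0$ for some $j\geq1$. This gives strictness for analytic $v$.

Now let $v$ be bounded and $c\geq0$, and mark ideal-gas quantities with a superscript $0$. Lemma 1 expresses $Z_B-Z_F$ as an integral over colliding paths and $Z_F$ as an integral over the others. Therefore
\begin{equation}
0\leq\frac{Z_B}{Z_F}-1\leq e^{2\beta\|V\|_\infty}\left(\frac{Z_B^0}{Z_F^0}-1\right).
\end{equation}
The right side vanishes as $l\to\infty$ by Eq.~(\ref{highT}) below. Equation (\ref{sandwich}) then gives $G_B\to G_0$ and $G_F\to G_0$.

\bigskip
\noindent\textbf{\large V. Two examples}
\medskip

(i) \textit{Without interactions}

Let $t=\pi^2\beta/(2l^2)$ and $z(t)=\sum_{n\geq1}e^{-tn^2}$. The cycle expansion reads
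\begin{equation}
\frac{Z_{B(F)}}{Z_D}=\frac1{N!}\sum_\sigma(\pm1)^\sigma\prod_{\text{cycles of }\sigma}\frac{z(kt)}{z(t)^k},
\end{equation}
where $k$ is the length of the cycle. The function $e(t)=-z'(t)/z(t)$ is strictly decreasing. Each factor with $k\geq2$ thus has logarithmic derivative $k[e(t)-e(kt)]>0$. So $Z_B/Z_D$ decreases strictly with $l$. Together with the theorem, this gives $\Sigma_B<\Sigma_D<\Sigma_F$.

The entropy change of the gas alone is $\Delta S_X=2[S_X(t)-S_X(4t)]$, with $S_X=(1-t\partial_t)\ln Z_X$. As $t\to\infty$, we have $\Delta S_X\sim2t\Delta_Xe^{-t\Delta_X}$, where the excitation gaps are $\Delta_B=3$ and $\Delta_F=2N+1$. Hence $\Delta S_F<\Delta S_B$ at low temperature.

As $t\to0$, Poisson summation gives $z(t)=\frac12\sqrt{\pi/t}-\frac12$, with an error that is exponentially small together with its derivative. Therefore
\begin{equation}
\ln\frac{Z_B}{Z_F}=N(N-1)\sqrt{\frac{2t}{\pi}}+O(t),\qquad
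\Delta S_F-\Delta S_B=N(N-1)\sqrt{\frac{2t}{\pi}}+O(t).
\label{highT}
\end{equation}
Hence $\Delta S_F>\Delta S_B$ at high temperature.

\medskip
(ii) \textit{With a repulsion that violates condition (\ref{cond})}

Take $N=3$, $c=0$ and $v(r)=(1-r)^3$. Restore the mass $M$, and let $\xi=\sqrt{\beta/M}\to0$ at fixed $\beta$. Define
\[
Y_0(l)=\int_{[0,l]^3}e^{-\beta V(x)}d^3x,\qquad Y_1(l)=\int_{[0,l]^2}e^{-\beta V(x,x,y)}dx\,dy.
\]
In the Feynman--Kac formula for $(2\pi\xi^2)^{3/2}\mathrm{Tr}(U_\sigma e^{-\beta H_l})$, the starting point carries the weight $e^{-|x-\sigma x|^2/2\xi^2}$, and the bridges shrink to points. Rescale the relative coordinates within each cycle by $\xi$ and use dominated convergence. The identity contributes $Y_0+o(1)$, each of the three transpositions contributes $\sqrt\pi\,\xi Y_1+o(\xi)$, and the three-cycles contribute $O(\xi^2)$. Thus
\begin{equation}
\ln\frac{Z_B(l)}{Z_F(l)}=6\sqrt\pi\,\xi\,\kappa(l)+o(\xi),\qquad\kappa=Y_1/Y_0.
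\label{semi}
\end{equation}
By Laplace's principle, as $\beta\to\infty$ the quantity $-\beta^{-1}\ln\kappa(l)$ tends to the minimum of $V$ with two particles in contact, minus the unrestricted minimum. In terms of the two interior gaps $a,b\geq0$, with $a+b\leq l$,
\[
V=(1-a)^3+(1-b)^3+(1-a-b)^3.
\]
For $l=1$, a contact $a=0$ gives $V\geq1$, whereas $a=b=1/2$ gives $V=1/4$. The limit is therefore at least $3/4$.

For $l=2$, the potential decreases in $b$ and equals $-1$ on the whole line $a+b=2$, which includes the contact $a=0$. The limit is therefore $0$.

It follows that $\kappa(2)>\kappa(1)$ for large $\beta$. Fix such a $\beta$ and take $M$ large. Equation (\ref{semi}) then gives $Z_B(2)/Z_F(2)>Z_B(1)/Z_F(1)$, that is, $\Sigma_B>\Sigma_F$.

\end{widetext}

\end{document}
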